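\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}

\title{Exchange phase of quantum Hall skyrmions\\ without a screening hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We derive the exchange phase of two skyrmions at every filling $\nu=1/m$, $m$ odd, from microscopic wave functions. Neither plasma screening nor a spectral gap is assumed. Averaged over the separation, the phase is $\pi/m$ for every fixed number $K$ of reversed spins, with an error bound uniform in the number of electrons. The case $K=0$ proves fractional statistics of Laughlin quasiholes in this averaged sense. The main step determines, up to a bounded factor, how the norm of a Laughlin state depends on the positions of its quasiholes. The extra phase $\pi K$ found in the Ginzburg-Landau model is traced to a twist of the spin texture.
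\end{abstract}

A quantum Hall ferromagnet at $\nu=1/m$ carries the charge $e/m$ either in a polarized vortex or in a skyrmion, whose core holds $K$ electrons of reversed spin \cite{sondhi}. Arovas, Schrieffer and Wilczek \cite{asw} found the exchange phase $\pi/m$ for vortices. For skyrmions Dziarmaga \cite{dz} obtained $\pi(K+1/m)$ from the Ginzburg-Landau model, which would make the statistics depend on the parity of $K$. Other field-theoretic arguments give $\pi/m$ for all $K$ \cite{sondhi,nw}. Yang and Sondhi \cite{ys} supported the latter value by a microscopic Berry phase calculation.

Two gaps remain. The calculation of \cite{ys} breaks down for a pair of skyrmions of unit winding, as its authors explain. Moreover, both \cite{asw} and \cite{ys} assume that Laughlin's plasma screens a point charge. The required estimates are known for $m=1$, where the plasma is determinantal \cite{llr,kl}. For general $m$ there are theorems on smooth test charges \cite{clt} and on regularized point charges \cite{llz}, but the authors of \cite{llz} note that statistics needs more precision than they reach. Related rigorous work concerns the fluid phase of the plasma \cite{bl}, the gap at $\nu=1/3$ \cite{gap}, Chern classes of quasihole bundles \cite{dk} and flux insertion in gapped lattice systems \cite{ks}. We know of no proof of the exchange phase in a Laughlin state with $m\ge3$, even for vortices.

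Here we address both gaps. Let $\Gamma(s)$ be the exchange phase at a separation of about $\sqrt{8m}\,s$ magnetic lengths, with the Magnus phase removed. For three families of unit skyrmions, two of which have bound reversed spins, we prove
\begin{equation}\label{main}
\left|\int_{s_1}^{s_2}\Big[\Gamma(s)-\frac{\pi}{m}\Big]\frac{ds}{s}\right|\le C .
\end{equation}
The constant is independent of $s_1$, $s_2$ and the number $N$ of electrons. The mean phase is therefore $\pi/m+O(1/\log(s_2/s_1))$. For vortices and for the two families in the lowest Landau level we prove more: the errors are summable over octaves of $s$. In the thermodynamic limit their mean phase over $[S,(1+\epsilon)S]$ then tends to $\pi/m$ as $S\to\infty$, for every $\epsilon>0$.

\section{The Laughlin liquid and its skyrmions}

We work on the unit sphere, with stereographic coordinate $z$ and normalized area $d\sigma=d^2z/\pi(1+|z|^2)^2$. Integrals are taken with $d\sigma$. Put
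\[
u(x,x')=\frac{|z-z'|^2}{(1+|z|^2)(1+|z'|^2)} .
\]
Then $\sqrt u$ is half the chord, $u(\cdot,y)$ is uniformly distributed on $[0,1]$, and $\Delta\log u(\cdot,y)=\delta_y-1$. At flux $Q$ the one-electron norm is given by $\int|\phi|^2(1+|z|^2)^{-Q}$, and the lowest Landau level consists of the polynomials of degree at most $Q$.

The Laughlin state \cite{laughlin} is $\Psi=\prod_{i<j}(z_i-z_j)^m$, with all spins down and $Q=m(N-1)$. It is rotation invariant. Two vortices of integer strength $p$ at $\xi_1=\xi$ and $\xi_2=-\xi$ are described, at flux $Q+2p$, by
\[
\Psi^{(p)}_\xi=\prod_j(z_j^2-\xi^2)^p\,\Psi .
\]
We take $|\xi|\le1/3$ and set $s=\sqrt N|\xi|$. To reverse $K$ spins at each unit vortex we form
\begin{equation}\label{Phi}
\Phi=\prod_{a=1,2}\Big[\sum_j\varphi_a(x_j)S_j^+\Big]^K\Psi^{(1)}_\xi,
\qquad
\varphi_a(x)=\frac{g\big(Nu(x,\eta_a)\big)}{\sqrt N\,(z-\xi_a)},
\end{equation}
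where $\eta_1=-\eta_2=\eta$. The three families are as follows.

(A) \emph{Hard-core skyrmions} have $g=1$. They are the exact zero-energy states of \cite{mfb}, obtained by projecting the pair states of \cite{ys} onto $K$ spin flips per skyrmion. Their reversed spins have long tails and are not bound to the core.

(B) \emph{Bound skyrmions} have an arbitrary smooth profile $g\ge0$ of compact support, with $g(0)>0$. We choose the centre $\eta$ to maximize $\|\Phi\|$ at the given $\xi$. In plasma language, the profile then exerts no net force on the reversed spins. We will see that $\eta$ stays within a bounded number of magnetic lengths of $\xi$. Like Ginzburg-Landau textures, these states are not confined to the lowest Landau level.

(C) \emph{Droplet skyrmions} are localized states in the lowest Landau level, and are not of the form (\ref{Phi}). The $N-2K$ down spins form $\Psi^{(p)}_\xi$ with $p=mK+1$. The up spins fill the orbitals $(z\mp\xi)^l(1\pm\bar\xi z)^{Q+2-l}$, $0\le l<K$. Both components live at the flux $Q+2$.

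For $K=0$ all three families reduce to a pair of Laughlin quasiholes. Norms are expressed through the plasma partition function
\begin{equation}\label{Z}
Z_N(\p)=\int\prod_{i<j}u(x_i,x_j)^m\prod_jw(x_j),\qquad w(x)=\prod_{a=1}^ku(x,\xi_a)^{p_a}.
\end{equation}
For example, $\|\Psi^{(p)}_\xi\|^2=(1+|\xi|^2)^{2pN}Z_N(p,p)$.

\section{Magnus phase and exchange phase}

We exchange the pair by the rigid rotation $(\xi,\eta)\to e^{i\alpha}(\xi,\eta)$, $0\le\alpha\le\pi$. This is the clockwise sense in the convention of \cite{dz}. The state (\ref{Phi}) returns to itself, with the Berry phase
\[
\gamma=-\oint{\rm Im}\,\frac{\langle\Phi|d\Phi\rangle}{\|\Phi\|^2}.
\]
The Magnus phase is $-2\pi$ times the mean density times the enclosed area. For every family we define $\Gamma$ as the remainder,
\begin{equation}\label{Gamma}
\gamma=-2\pi N\frac{|\xi|^2}{1+|\xi|^2}+\Gamma(s).
\end{equation}
For (C) the multiple of $2\pi$ in $\gamma$ is fixed in Section 6.

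If $\Phi$ is holomorphic in $\xi$, then $\langle\Phi|d\Phi\rangle=\partial_\xi\|\Phi\|^2d\xi$ and $\gamma=-\frac\pi2s\,\partial_s\log\|\Phi\|^2$. With $Y=\|\Phi\|^2/\|\Psi^{(1)}_\xi\|^2$ this gives
\begin{equation}\label{red}
\int_{s_1}^{s_2}\Big[\Gamma-\frac\pi m\Big]\frac{ds}s
=-\frac\pi2\Big[\log\big(s^{2/m}Z_N(1,1)\,Y\big)\Big]_{s_1}^{s_2}.
\end{equation}

Our result can now be stated precisely. \emph{Fix an odd $m$, an integer $K\ge0$ and, for (B), the profile $g$. There are $s_0$ and $C$, independent of $N$, such that (\ref{main}) holds for (A), (B) and (C) whenever $s_0\le s_1<s_2\le\sqrt N/3$. For (A) and (C), moreover,}
\begin{equation}\label{sharp}
\sum_{j\ge0}\ \sup_{I\subset I_j}\left|\int_I\Big[\Gamma(s)-\frac\pi m\Big]\frac{ds}s\right|\le C,
\end{equation}
\emph{where $I$ runs over intervals and $I_j=[2^js_0,2^{j+1}s_0]\cap[s_0,\sqrt N/3]$.}

We write ${\cal V}[f]=\sum_j(\sup_{I_j}f-\inf_{I_j}f)$. By (\ref{red}), the bound (\ref{main}) says that the logarithm there is constant up to $O(1)$, and (\ref{sharp}) says that its ${\cal V}$ is bounded.

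\section{Local estimates for the plasma}

In this section and the next, the charges $p_a\ge0$ are real and the points $\xi_1,\dots,\xi_k$ are arbitrary. The number $N$ is large. Constants depend only on $m$, $k$ and an upper bound for $|\p|=\sum p_a$, and $\asymp$ means equality up to such constant factors. We write $\E$, $\|\cdot\|_q$ and $\rho_n$ for the expectation, the $L^q$ norm and the $n$-point density of the plasma (\ref{Z}). Put $u_a=u(\cdot,\xi_a)$, $u_{ab}=u(\xi_a,\xi_b)$ and
\[
D=1+Nu,\quad r_a=(1+Nu_a)^{1/2},\quad r=\min_ar_a,\quad \tilde w=\prod_a(u_a+1/N)^{p_a}.
\]
The triangle inequality for $\sqrt u$ gives $\tilde w(x)\le C\tilde w(y)D(x,y)^{|\p|}$.

We start with an upper bound from the Pauli principle. Regard $\Psi$ as an $N$-fermion state over the polynomials of degree at most $Q$, with $\|\phi\|^2=\int|\phi|^2(1+|z|^2)^{-Q}w$. Rotate a point $y$ to $z=0$ and consider the cap $u(\cdot,y)\le1/N$. On this cap $(1+|z|^2)^{-Q}\ge c$, the mean of $\log|\phi|^2$ is at least $\log|\phi(0)|^2$, and the mean of $\log u_a$ is at least $\log(u_a(y)+1/N)-C$. Jensen's inequality gives $\|\phi\|^2\ge c|\phi(0)|^2\tilde w(y)/N$. The fermion annihilation operator at $y$ thus has squared norm at most $CNw(y)/\tilde w(y)$. Hence
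\begin{equation}\label{pauli}
\rho_n(y_1,\dots,y_n)\le\prod_iCN\frac{w(y_i)}{\tilde w(y_i)},\qquad
\E\prod_j\big(1+f(x_j)\big)\le\exp\Big(CN\!\int f\frac w{\tilde w}\Big)
\end{equation}
for $f\ge0$. The second bound follows by expanding the product. In particular the reduced density
\begin{equation}\label{tau}
\tau(y)=\frac{\rho_1(y)}{w(y)}=\frac{N\,Z_{N-1}(\p\text{ and a charge }m\text{ at }y)}{Z_N(\p)}
\end{equation}
obeys $\tau\le CN/\tilde w$. By continuity this holds also at the points $\xi_a$.

For a lower bound we use weighted Lagrange polynomials, a tool of Lev and Ortega-Cerd\`a for Fekete points \cite{loc} and of Ameur for Coulomb gases \cite{ameur}. Let
\[
h(y)=\sum_j\log u(y,x_j),\qquad L_j(y)=\prod_{i\ne j}\Big[\frac{u(y,x_i)}{u(x_j,x_i)}\Big]^{1/2}.
\]
The factor $L_j(y)^{2m}$ moves the $j$-th particle to $y$ in the pair interaction. This gives the identity, of the kind used in \cite{ameur},
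\begin{equation}\label{move}
\E\sum_jf(x_j)L_j(y)^{2m}=\tau(y)\int fw .
\end{equation}
With $y$ at the origin, interpolation of the constant polynomial reads $1=\sum_j\prod_{i\ne j}z_i/(z_i-z_j)$. Taking moduli gives $1\le\sum_j[1-u(x_j,y)]^{(N-1)/2}L_j(y)$. We multiply by $e^{[h(y')-h(y)]/2}$ and obtain
\[
e^{[h(y')-h(y)]/2}\le\sum_jf(x_j)L_j(y'),\qquad
f(x)=[1-u(x,y)]^{\frac{N-1}2}\sqrt{\frac{u(x,y')}{u(x,y)}} .
\]
In the variable $t=Nu(x,y)$ we have $f\le e^{-t/4}(1+\sqrt{D(y,y')/t})$. Therefore $N\int fD(\cdot,y)^{|\p|}\le CD(y,y')^{1/2}$. H\"older's inequality with the exponent $2m$, together with (\ref{pauli}) and (\ref{move}), yields
\begin{equation}\label{exp}
\E\,e^{[h(y')-h(y)]/2}\le CD(y,y')^{1/2}\big[\tau(y')\tilde w(y)/N\big]^{1/2m}.
\end{equation}
At $y'=y$ the left side equals one, which bounds $\tau$ from below. Thus
\begin{equation}\label{two}
\tau\asymp\frac N{\tilde w},\qquad
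\rho_n\asymp\prod_iN\frac{w(y_i)}{\tilde w(y_i)}\prod_{i<j}\Big[\frac{Nu(y_i,y_j)}{D(y_i,y_j)}\Big]^m .
\end{equation}
The second relation holds for each fixed $n$. It follows by applying the first $n$ times, each removed particle becoming a further charge $m$.

Finally we bound the fluctuation $X[f]=\sum_jf(x_j)-N\int f=\int h\,\Delta f$ of a smooth function. We claim that, for $q\ge1$,
\begin{equation}\label{fluct}
|\nabla^jf|\le\epsilon N^{j/2}r^{-1-j}\ \ (j=0,1,2)\quad\Longrightarrow\quad\|X[f]\|_q\le Cq\epsilon .
\end{equation}
The right side of (\ref{exp}) is at most $CD(y,y')^C$, and $y,y'$ may be interchanged. So $\|h(y)-h(y')\|_q\le C[q+\log D(y,y')]$. Take the partition of unity $\psi_a=r_a^{-4}/\sum_br_b^{-4}$. It satisfies $\psi_a\le(r/r_a)^4$ and $|\nabla^j\psi_a|\le C\psi_aN^{j/2}r^{-j}$, whence $|\Delta(\psi_af)|\le C\epsilon Nr_a^{-3}$. Now $X[f]=\sum_a\int[h-h(\xi_a)]\Delta(\psi_af)$. Minkowski's inequality and $N\int r_a^{-3}(q+\log r_a)\le Cq$ prove (\ref{fluct}).

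Below, $\chi=\prod_a\chi_0(Nu_a)$ is a cutoff around the charges. The smooth function $\chi_0$ rises from $0$ on $[0,1]$ to $1$ on $[2,\infty)$.

\section{Statistical interaction of vortices}

We will prove, uniformly in $N$ and in the positions, that
\begin{equation}\label{FH}
Z_N(\p)\asymp Z_N(|\p|)\prod_{a<b}D_{ab}^{-p_ap_b/m},\qquad D_{ab}=1+Nu_{ab}.
\end{equation}
Here $Z_N(|\p|)$ has the whole charge at one point, so it does not depend on any position. The idea is to pour charge continuously from one vortex into another. The cost of moving $m$ units is known from (\ref{two}), because $m$ vortices amount to a missing electron \cite{read}. Convexity then fixes the cost of moving any smaller amount.

The convexity comes from a lower bound on a variance. For $F=\log u_1-\log u_2$ we claim
\begin{equation}\label{var}
{\rm Var}\sum_jF(x_j)\ge\frac2m\log D_{12}-C .
\end{equation}
The right side is the contribution of transitions out of the lowest Landau level, which is familiar for smooth perturbations \cite{gmp}.

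We may assume that $D_{12}$ is large. Put $\xi_2$ at infinity and write the one-electron measure as $(1+|z|^2)^{-Q}w\,d\sigma=e^{-V}d^2z$. Away from the charges $\partial\bar\partial V=B(1+|z|^2)^{-2}$, with $B=Q+|\p|+2$. The adjoint of $\bar\partial$ is $A^\dagger=-\partial+\partial V$, and $[\bar\partial,A^\dagger]=\partial\bar\partial V$. Normalize $\Psi$ in this measure and set
\[
v=\chi\,(1+|z|^2)^2\,\bar\partial F/B,\qquad\Theta=\sum_jA_j^\dagger\big(v(z_j)\Psi\big).
\]
The function $v$ has compact support away from the charges. Since $\Psi$ is holomorphic, $\Theta$ is orthogonal to $\Psi$ and its $N$ terms are mutually orthogonal. Integration by parts gives
\[
\Big\langle\Theta\Big|\sum_jF(x_j)\Psi\Big\rangle=\int\rho_1\frac{\chi|\nabla F|^2}B,\qquad
\|\Theta\|^2=\int\rho_1\Big[\frac{\chi^2|\nabla F|^2}B+|\bar\partial v|^2\Big].
\]
Expanding $\|(\sum F-\E\sum F)\Psi-\Theta\|^2\ge0$, we find
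\begin{equation}\label{var2}
{\rm Var}\sum_jF(x_j)\ge\int\rho_1\frac{(2\chi-\chi^2)|\nabla F|^2}B-\int\rho_1|\bar\partial v|^2 .
\end{equation}

On the support of $\chi$ we have $|\nabla^jF|\le CN^{j/2}r^{-j}$ for $j=1,2,3$. The quantity $\bar\partial v$ is a component of the covariant derivative of $\chi\nabla F/B$, so $|\bar\partial v|\le Cr^{-2}$. The last integral in (\ref{var2}) is therefore $O(1)$ by (\ref{pauli}). In the first integral, (\ref{fluct}) lets us replace $\rho_1$ by $N$ with an error $O(1)$.

A direct calculation gives $|\nabla F|^2=u_{12}/u_1u_2$. On each of the disjoint annuli $2/N<u_a<u_{12}/4$, $a=1,2$, this equals $u_a^{-1}[1+O(\sqrt{u_a/u_{12}})]$. Each annulus thus contributes $\log D_{12}+O(1)$ to $\int|\nabla F|^2$. The caps around the other charges remove only $O(1)$, because they have area $O(1/N)$ and $|\nabla F|^2\le CN$ on the annuli. Since $N/B=1/m+O(1/N)$, (\ref{var}) follows.

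Now define, for $n=N,N-1,N-2$,
\[
R_n(\p)=\log Z_n(\p)+\frac1m\sum_{a<b}p_ap_b\log D_{ab}.
\]
Let $\mathbf e_a$ denote a unit charge at $\xi_a$. Equations (\ref{tau}) and (\ref{two}) at $y=\xi_a$ say that $R_{N-1}(\p+m\mathbf e_a)=R_N(\p)+|\p|\log N+O(1)$. Applied twice, this gives
\begin{equation}\label{per}
R_{N-2}(\p+m\mathbf e_a+m\mathbf e_b)=R_N(\p)+(2|\p|+m)\log N+O(1)
\end{equation}
for all $a,b$. Consider
\[
H(t)=R_{N-2}(p_1+m+t,\ p_2+m-t,\ p_3,\dots,p_k),\qquad|t|\le m .
\]
By (\ref{per}) the values $H(-m)$, $H(0)$ and $H(m)$ agree up to $O(1)$. By (\ref{var}), applied to the charges at parameter $t$,
\[
H''(t)={\rm Var}\sum_jF(x_j)-\frac2m\log D_{12}\ge-C .
\]
So $H+Ct^2$ is convex. The endpoint values give $H(t)\le H(0)+O(1)$. The inequality $H(t)+H(-t)\ge2H(0)-O(1)$ then gives $H(t)=H(0)+O(1)$.

Using (\ref{per}) once more, we conclude that a transfer of the charge $t\le\min(m,p_2)$ from $\xi_2$ to $\xi_1$ changes $R_N$ by $O(1)$. A bounded number of such transfers collects all the charge at one point. This proves (\ref{FH}). Together with (\ref{red}) it proves (\ref{main}) for vortices.

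\section{Operator formulation of the two-vortex norm}

To reach (\ref{sharp}) we show that, for every integer $p\ge1$,
\begin{equation}\label{BV}
{\cal V}\Big[\log\big(s^{2p^2/m}Z_N(p,p)\big)\Big]\le C .
\end{equation}
We do so by comparing $u_{12}^{p^2/m}Z_N(p,p)$ with a positive definite kernel.

Write the lowest Landau level as the homogeneous polynomials of degree $Q$ in a unit two-spinor. In degree $n$ the Bargmann scalar product is $(n+1)!$ times that of $L^2(\sigma)$. Let $\ell_a$ be a linear form with $|\ell_a|^2=u_a$. Multiplication by $\ell_a$ is a boson creation operator $b_a^\dagger$, and $\zeta=[b_2,b_1^\dagger]$ is a number with $|\zeta|\le1$. For the Hermitian operators $T_a=b_a^pb_a^{\dagger p}$, Wick's theorem gives
\[
T_1T_2=\sum_{j=0}^p(-\zeta)^jj!\binom pj^2\,b_1^pb_2^{p-j}\,b_1^{\dagger\,p-j}b_2^{\dagger p}.
\]
Put $Q'=Q+2p+1$. Up to the factor $Q'!/(Q+1)!$, the matrix elements of $T_1T_2$ are then those of multiplication by $u_1^pu_2^p\,\omega$, where
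\[
\omega=\sum_{j=0}^pj!\binom pj^2\frac{(Q'-j)!}{Q'!}\Big(\frac{-\zeta}{\ell_1\bar\ell_2}\Big)^j
=1-\kappa+\sum_{j=2}^pO(1)\kappa^j,\qquad
\kappa=\frac{p^2\zeta}{Q'\ell_1\bar\ell_2}.
\]
Consequently
\begin{equation}\label{G}
G=Z_N(p,p)\,\E\prod_j\omega(x_j)
\end{equation}
is a positive constant times $\langle T_1^{\otimes N}\Psi|T_2^{\otimes N}\Psi\rangle$. It is a continuous, rotation invariant, positive definite kernel in $\xi_1,\xi_2$. By Schoenberg's theorem \cite{schoenberg} such a kernel has the Legendre expansion
\begin{equation}\label{leg}
G(\theta)=\sum_nG_nP_n(\cos\theta),\qquad G_n\ge0,\qquad\sum_nG_n=G(0),
\end{equation}
where $\theta$ is the angle between the vortices.

We next evaluate the expectation in (\ref{G}) for large $s$. Note that $Nu_{12}\asymp s^2$ and $r_1r_2\ge csr$. Define $\beta$ by $\omega=e^{-\chi\kappa}(1+\beta)$. Then
\begin{equation}\label{split}
\prod_j\omega(x_j)=e^{-N\int\chi\kappa}\ e^{-X[\chi\kappa]}\ \prod_j\big(1+\beta(x_j)\big).
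\end{equation}

For the first factor, rotate $\xi_1$ to the origin, so that $\zeta/\ell_1\bar\ell_2=(1+|z|^2)/z(\bar z-\bar\xi_2)$. Its angular average vanishes for $|z|<|\xi_2|$, and
\[
\int\frac\zeta{\ell_1\bar\ell_2}=\int_{|\xi_2|^2}^\infty\frac{dt}{t(1+t)}=-\log u_{12}.
\]
The bound $|\kappa|\le C/N\sqrt{u_1u_2}$ gives $N\int(1-\chi)|\kappa|\le C/s$. Also $N/Q'=1/m+O(1/N)$ and $|\log u_{12}|/N\le C/s^2$. The first factor is therefore $u_{12}^{p^2/m}[1+O(1/s)]$.

For the second factor, $\chi\kappa$ satisfies the hypothesis of (\ref{fluct}) with $\epsilon=C/s$. For small $\epsilon$ this implies
\begin{equation}\label{second}
\|e^{-X[\chi\kappa]}-1\|_2\le\sum_{n\ge1}\frac{(2Cn\epsilon)^n}{n!}\le C'\epsilon .
\end{equation}

For the third factor, $|\beta|\le C|\kappa|^2\le C/sr^3$ outside the caps $Nu_a\le2$. Inside the cap around $\xi_a$ we have $|\beta|\le C(|\kappa|+|\kappa|^p)$, $|\kappa|\le C/s\sqrt{Nu_a}$ and $w/\tilde w\le(Nu_a)^p$. So $N\int(|\beta|+|\beta|^2)w/\tilde w\le C/s$, and by (\ref{pauli})
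\[
\Big\|\prod_j(1+\beta)-1\Big\|_2^2\le\E\prod_j(1+|\beta|)^2-1\le C/s .
\]
The Cauchy-Schwarz inequality combines the three estimates into
\begin{equation}\label{GZ}
G(\theta)=u_{12}^{p^2/m}Z_N(p,p)\,\big[1+O(s^{-1/2})\big].
\end{equation}

We also need $G(0)$. For $\xi_1=\xi_2$ we have $\kappa=p^2/Q'u_1$. Use (\ref{split}) with the wider cutoff $\chi_0(Nu_1/\Lambda^2)$. Then $\epsilon=C/\Lambda$, and we fix $\Lambda$ so large that (\ref{second}) applies. The first factor is at most $CN^{-p^2/m}$. The third is bounded in $L^2$ by (\ref{pauli}), since now $w/\tilde w\le\min(1,Nu_1)^{2p}$. Thus $G(0)\le CN^{-p^2/m}Z_N(2p)$. Comparison with (\ref{FH}) and (\ref{GZ}) shows, for $s_0$ large, that
\begin{equation}\label{low}
G(\theta)\ge c\,G(0)\qquad(s\ge s_0).
\end{equation}

In our range $\theta=4\arctan|\xi|<\pi/2$ and $\theta\asymp s/\sqrt N$. There $|1-P_n(\cos\theta)|\le(n\theta)^2$, and $|P_n(\cos\theta)|\le(n\theta)^{-1/2}$ by Bernstein's inequality \cite{szego}. Summing two geometric series gives ${\cal V}[P_n]\le C$ uniformly in $n$. Hence ${\cal V}[G]\le CG(0)$ by (\ref{leg}), and ${\cal V}[\log G]\le C$ by (\ref{low}). The error in (\ref{GZ}) is summable over octaves. Finally $Nu_{12}=4s^2/(1+|\xi|^2)^2$, where $\log(1+|\xi|^2)$ is monotone and bounded. This proves (\ref{BV}).

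\section{Statistical interaction of skyrmions}

It remains to add the reversed spins, so let $K\ge1$. Put $a(i)=1$ for $i\le K$ and $a(i)=2$ for $K<i\le2K$. Summing over spins in (\ref{Phi}) gives
\begin{equation}\label{Y}
Y=\sum_{\varpi\in S_{2K}}\int\rho_{2K}(y_1,\dots,y_{2K})\prod_i\big(\varphi_{a(i)}\bar\varphi_{a(\varpi i)}\big)(y_i),
\end{equation}
where $\rho_{2K}$ belongs to the plasma with two unit charges.

\paragraph{Hard-core skyrmions.}
Let $L=\log N$. Each $f=\varphi_a\bar\varphi_b$ satisfies
\[
N\int|f|\frac w{\tilde w}\le CL,\qquad N\int(1-\chi)|f|\frac w{\tilde w}\le C,\qquad|\chi f|\le C .
\]
By (\ref{pauli}) we may replace every $f$ in (\ref{Y}) by $\chi f$, and then drop the restriction to distinct particles. Both steps cost $O(L^{2K-1})$. Each term becomes $\E\prod_i(N\int\chi f_i+X[\chi f_i])$, and $\|X[\chi f_i]\|_{2K}\le C$ by (\ref{fluct}). The means are
\[
N\int\chi|\varphi_a|^2=\frac L{(1+|\xi|^2)^2}+O(1),\qquad
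N\int\chi\varphi_1\bar\varphi_2=\frac{tL}{(1+|\xi|^2)^2}+O(1),
\]
where $t=L^{-1}\log|\xi|^{-2}\in[0,1]$. Exactly $K!^2\binom Kj^2$ permutations send $j$ indices from the first group to the second. Therefore
\[
Y=\frac{K!^2L^{2K}}{(1+|\xi|^2)^{4K}}\Big[\sum_{j=0}^K\binom Kj^2t^{2j}+O(1/L)\Big].
\]
Apart from a constant, $\log Y$ is a sum of bounded monotone functions and an error $O(1/L)$. There are $O(L)$ octaves, so ${\cal V}[\log Y]\le C$. With (\ref{red}) and (\ref{BV}) this proves (\ref{sharp}), and hence (\ref{main}), for (A).

\paragraph{Bound skyrmions.}
Now $|\varphi_1|^2w/\tilde w\le g^2/r_1^2$. By (\ref{pauli}), (\ref{Y}) and the Cauchy-Schwarz inequality,
\[
Y(\xi,\eta)\le C\,D(\xi,\eta)^{-2K}.
\]
At $\eta=\xi$ and $s\ge s_0$ the two profiles have disjoint supports. All terms of (\ref{Y}) are then nonnegative, and (\ref{two}) gives $Y(\xi,\xi)\ge c$. It follows that $Y_*=\max_\eta Y\asymp1$ and that every maximizer has $D(\xi,\eta)\le C$. For $s_0$ large the supports are disjoint near every maximizer too.

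With disjoint supports, $\eta$ enters only the modulus of $\Phi$ and contributes nothing to ${\rm Im}\langle\Phi|d\Phi\rangle$. At fixed $\eta$ the state is holomorphic in $\xi$. Thus $\gamma=-\frac\pi2s\,\partial_s\log\|\Phi\|^2$, with the derivative taken at fixed $\eta$. As a maximum of smooth functions over a compact set, $Y_*$ is locally Lipschitz in $s$. Wherever it is differentiable, its derivative equals $\partial_sY$ at any maximizer. So (\ref{red}) holds with $Y_*$ in place of $Y$, and (\ref{FH}) proves (\ref{main}) for (B).

\paragraph{Droplet skyrmions.}
The phases of the two spin components add. Let ${\cal A}=|\xi|^2/(1+|\xi|^2)$. The down spins give
\[
\gamma_\downarrow=-2\pi p(N-2K){\cal A}+\Gamma_p,\qquad\Gamma_p=-\frac\pi2s\,\partial_s\log Z_{N-2K}(p,p).
\]
The Slater determinant of the up spins is rotated by $e^{-i\alpha J}$, with $J=\sum z_j\partial_j$. At $\alpha=\pi$ the two sets of orbitals are swapped, which gives the sign $(-1)^K$. Hence $\gamma_\uparrow=\pi K+\pi\langle J\rangle$. The $l$-th orbital of either set has $\langle J\rangle=l+(Q+2-2l){\cal A}$. Overlaps and matrix elements of $J$ between the sets are $O(e^{-cs^2})$. Adding the two phases and using $p=mK+1$, we obtain
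\[
\Gamma=\Gamma_p+\pi K+O\big(s^2/N+e^{-cs^2}\big)\pmod{2\pi}.
\]
The error has a bounded integral against $ds/s$. By (\ref{BV}), $\Gamma_p$ obeys (\ref{sharp}) with $\pi p^2/m$ in place of $\pi/m$. Finally
\[
\frac{\pi p^2}m+\pi K=\frac\pi m+2\pi K+\pi K(mK+1),
\]
and $K(mK+1)$ is even because $m$ is odd. We fix the branch of $\gamma$ by dropping this multiple of $2\pi$. This proves (\ref{sharp}) and (\ref{main}) for (C). The missing down spins do produce a sign $(-1)^K$, but the exchange of the reversed electrons cancels it.

\section{Remarks}

The phase $\pi K$ of \cite{dz} can be reproduced microscopically. There the up component has a constant phase, so a reversed electron does not feel the phase of the distant vortex. To imitate this in (B), multiply $\varphi_1$ by $e^{-i\arg(z-\xi_2)}$ and $\varphi_2$ by $e^{-i\arg(z-\xi_1)}$. The modulus of $\Phi$ is unchanged. Each of the $2K$ reversed electrons adds $[\frac12+O(1/s)]\,d\alpha$ to the Berry phase, so $\Gamma$ increases by $\pi K+O(1/s)$. The parity effect thus belongs to textures in which each skyrmion twists the other with a gradient inversely proportional to their distance. Small deformations are known to shift the braiding phases of composite fermions in a similar way \cite{jain}. The untwisted families, including the exact zero modes (A), give no support to the even-denominator hierarchy proposed in \cite{dz}.

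The thermodynamic limit follows from (\ref{sharp}). The squared norms of (A) and of $\Psi^{(p)}_\xi$ are polynomials in $s^2$ with nonnegative coefficients. Divided by their values at $s_0$, they are locally bounded uniformly in $N$, by the estimates above. By Montel's theorem every sequence $N\to\infty$ has a subsequence along which $\Gamma$ converges locally uniformly, for (A) and for (C). By Fatou's lemma the limit $\Gamma_\infty$ obeys (\ref{sharp}). The terms of that series tend to zero, so for every $\epsilon>0$
\begin{equation}
\lim_{S\to\infty}\frac1{\log(1+\epsilon)}\int_S^{(1+\epsilon)S}\Gamma_\infty(s)\frac{ds}s=\frac\pi m .
\end{equation}
Likewise the limit of $s^{2p^2/m}Z_N(p,p)$, normalized at $s_0$, tends to a finite positive number as $s\to\infty$. This is the screening property of the free energy of two test charges.

We have not proved convergence of $\Gamma(s)$ without an average over $s$. We do not expect it for all $m$, since for large $m$ the plasma is believed to be a solid with slowly decaying density oscillations. Our constants depend on $m$ and $K$, the exchange path is circular, and for (B) we have proved only (\ref{main}). Antiskyrmions and exact eigenstates of the Coulomb interaction are not covered.

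\end{document}
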